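\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\widehat{e}}
\def\L{\Lambda}
\def\l{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Riesz bases over planar domains]{Only convex polygons admit Riesz bases of exponentials in the Smirnov and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Smirnov space, or the Bergman space, of a bounded simply connected domain has an unconditional basis of exponentials if and only if the domain is a convex polygon. The obstruction is quantitative: over a polygon with $n$ sides the ratio of the Riesz basis bounds is at least $cn^2$, even after finitely many elements are discarded. In this form the estimate is sharp in the Smirnov space of every convex polygon. The proof rests on a planar version of the Muckenhoupt condition in Pavlov's theorem.
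\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\C$ be a bounded simply connected domain. The \textit{Bergman space} $A^2(G)$ consists of the analytic functions which are square integrable over $G$. When $\partial G$ is a rectifiable Jordan curve we also consider the \textit{Smirnov space} $E^2(G)$, whose norm is the $L^2$ norm of the boundary values with respect to arc length. For $z\in\C$ and $\L\subset\C$ put
\[
e_z(w):=e^{zw},\qquad \e_z:=\frac{e_z}{\|e_z\|},\qquad E(\L):=\{\e_\l\}_{\l\in\L},
\]
the norm being that of the space under consideration. The exponentials $e_\l$, $\l\in\L$, form an unconditional basis exactly when $E(\L)$ is a \textit{Riesz basis}, that is, when it is complete and
\begin{equation}\label{riesz}
A\sum|a_\l|^2\leq\Big\|\sum a_\l\e_\l\Big\|^2\leq B\sum|a_\l|^2
\end{equation}
for all finite sums, with some $A,B>0$. We denote the best constants by $A(\L)$ and $B(\L)$. The question studied in this paper is which domains admit such a basis, and how close to $1$ the ratio $B(\L)/A(\L)$ can be.

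If $G$ degenerates to a segment, the Smirnov space becomes $L^2$ of an interval and the theory is classical. By the theorem of Levin and Golovin, the zeroes of a sine-type function give a Riesz basis provided they are separated. Pavlov \cite{Pav} showed that the Riesz basis property is governed by the Muckenhoupt condition $A_2$ for the generating function, see also \cite{HNP,LS97}. Alemany and Nitzan \cite{AN} recently turned these results into explicit estimates for the lower Riesz basis bound.

The passage from a segment to a domain was made in 1975 by Levin and Lyubarskii \cite{LL}. They extended the notion of a sine-type function to convex polygons and obtained Riesz bases of exponentials in $E^2(G)$ for every convex polygon $G$. Isaev \cite{Is} did the same for $A^2(G)$. For curved domains the known results are negative. Lutsenko \cite{Lu} proved that $E^2(G)$ has no such basis if the boundary of the convex domain $G$ contains a $C^2$ arc of nonzero curvature. For smooth domains of positive curvature see also Lyubarskii and Seip \cite{LS94}. Isaev and Yulmukhametov \cite{IY} proved that $A^2(G)$ has no such basis if the curvature exists and is nonzero at one boundary point.

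These results suggest that polygons are the only examples. However, they all need some curvature to be present. They do not cover a general convex domain with infinitely many straight sides, or one whose curvature is a singular continuous measure. To our knowledge the problem remained open for such domains in both spaces. We settle it in Theorem \ref{thm:domains}:

\medskip
\noindent\textit{The space $E^2(G)$, or $A^2(G)$, has an unconditional basis of exponentials if and only if $G$ is a convex polygon.}
\medskip

This is a consequence of an estimate for the Riesz basis bounds. Let $A_r$ and $B_r$ be the best constants in (\ref{riesz}) for the part of the system with $|\l|\geq r$, and define the \textit{asymptotic condition number}
\[
\kappa(\L):=\lim_{r\to\infty}\frac{B_r}{A_r}\leq\frac{B(\L)}{A(\L)}.
\]
In Theorem \ref{thm:main} we show that if $G$ has at least $n$ extreme boundary points then every Riesz basis of exponentials satisfies
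\begin{equation}\label{intro lower}
\kappa(\L)\geq c\,n^2,
\end{equation}
where $c>0$ is an absolute constant. The theorem holds in the closure of the polynomials in $L^2(\mu)$, for any compactly supported measure $\mu$ for which integration is a bounded operator. In particular it applies to weighted Bergman spaces. In Theorem \ref{thm:sharp} we show that (\ref{intro lower}) cannot be improved. In fact, for \textit{every} convex polygon with $n$ sides, the Riesz bases of exponentials in $E^2(G)$ satisfy
\begin{equation}\label{intro sharp}
c\,n^2\leq\inf_\L\kappa(\L)\leq C\,n^2
\end{equation}
with absolute constants. Thus the lengths of the sides and the sizes of the angles play no role.

The reason is the following. As in the case of an interval, the coefficients of an exponential with respect to the basis form a Cauchy matrix, and the boundedness of this matrix forces a condition of $A_2$ type. Consider a boundary arc of length $\ell$. In an annulus of width $R$ it is responsible for about $\ell R/2\pi$ frequencies. Each of these can be moved a distance $1/\ell$ without destroying the upper Riesz bound, and for this reason each contributes at least $1/\ell$ to the square root of the $A_2$ product. So every arc contributes at least $R/2\pi$, however short it is, while the total cannot exceed a constant multiple of $\sqrt{\kappa(\L)}\,R$.

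\begin{remark}
Several ingredients of the proof are standard. The Cauchy form of the coefficients goes back to Levin and is the starting point of \cite{IY,BL,BMS}. Testing a Cauchy kernel on two separated sets is the usual way to prove that $A_2$ is necessary, \cite{HMW,LS97}. Perturbing the frequencies through a power series is a classical device in the stability theory of exponential bases, see \cite{Young}. What we add is a perturbation whose size depends on the boundary arc, and the summation over the arcs which it makes possible. The basis used for the upper estimate in (\ref{intro sharp}) is that of Levin and Lyubarskii, and there we only keep track of the constants.
\end{remark}

\begin{remark}
There is a parallel question for the full space $L^2$ of a convex body in $\R^d$, with real frequencies. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} recently showed that the disc and the triangle have no Riesz basis of this kind, and Chen and Zheng \cite{CZ} showed that a convex body which has one must be a centrally symmetric polytope with centrally symmetric facets. The spaces and the methods there are different from ours, and so is the answer: in the analytic setting triangles do have Riesz bases.
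\end{remark}

The paper is organized as follows. In Section 2 we construct the generating function of a Riesz basis and find the angular distribution of its zeroes. In Section 3 we derive the Muckenhoupt condition and prove (\ref{intro lower}). In Section 4 we apply this to the Smirnov and Bergman spaces and prove (\ref{intro sharp}).

\section{Riesz bases and the generating function}

This section sets up the general framework and collects the properties of Riesz bases of exponentials which we need.

\subsection{First observations regarding exponentials}\label{first}

Let $\mu$ be a nonzero finite positive Borel measure with compact support in $\C$, and let $P^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$. This space contains every $e_z$, and multiplication by an entire function is a bounded operator on it. Denote by $Q$ the convex hull of $\supp\mu$, and put
\[
h(z):=\max_{w\in Q}\re(zw),\qquad K(z):=\|e_z\|^2=\int e^{2\re(zw)}d\mu(w).
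\]

\begin{lemma}\label{lem:K}
For every $\varepsilon>0$ there exists $c_\varepsilon>0$ so that
\begin{equation}\label{K}
c_\varepsilon e^{2h(z)-2\varepsilon|z|}\leq K(z)\leq\mu(\C)e^{2h(z)},\qquad z\in\C.
\end{equation}
Let $X\subset\C$ be compact and let $I$ be a closed set of angles. Assume that $\re(e^{i\theta}w)<h(e^{i\theta})$ for all $w\in X$, $\theta\in I$. Then there exist $C,\eta>0$ so that
\begin{equation}\label{decay}
|\e_z(w)|\leq Ce^{-\eta|z|},\qquad w\in X,\ \arg z\in I.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, the discs of radius $\varepsilon$ centered on $\supp\mu$ have measure bounded from below. The maximum defining $h(z)$ is attained at a point of $\supp\mu$. Integration over the disc around this point gives the lower estimate in (\ref{K}), and the upper one is clear. For the second statement, compactness gives $\eta>0$ with $\re(zw)\leq h(z)-2\eta|z|$ for the points in question. Now apply (\ref{K}) with $\varepsilon=\eta$.
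\end{proof}

We recall some facts about planar convex sets, see \cite[Chapter 4]{Sch}. Suppose that $Q$ has nonempty interior and write $h_0(\theta)=h(e^{i\theta})$. The distribution $m:=h_0+h_0''$ is a positive measure on the circle, and the Laplacian of $h$ is the measure
\begin{equation}\label{laplacian}
\Delta h=dr\,dm(\theta),\qquad z=re^{i\theta}.
\end{equation}
For a closed arc $I$ of length less than $\pi$, the set
\begin{equation}\label{arc}
\Gamma(I):=\{w\in Q:\ \re(e^{i\theta}w)=h(e^{i\theta})\text{ for some }\theta\in I\}
\end{equation}
is an arc of $\partial Q$, possibly a single point, and its length is $m(I)$. If $Q$ is a polygon with $n$ sides then $\supp m$ consists of $n$ points. Otherwise $\supp m$ is infinite.

\subsection{The asymptotic Riesz bounds}

Assume that $E(\L)$ is a Riesz basis in $P^2(\mu)$ and let $\varphi_\l$ be its coefficient functionals, so that $f=\sum\varphi_\l(f)\e_\l$ for every $f$ in the space.

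We first note that
\begin{equation}\label{crude}
\#\{\l\in\L:\ |\l|\leq R\}=O(R^2).
\end{equation}
Indeed, choose $\rho>0$ with $|e^{\delta w}-1|\leq1/4$ for $|\delta|\leq\rho$ and $w\in Q$. Then $|\langle\e_\l,\e_z\rangle|\geq1/2$ whenever $|\l-z|\leq\rho$. Since $\sum_\l|\langle\e_\l,\e_z\rangle|^2\leq B(\L)$, a disc of radius $\rho$ contains at most $4B(\L)$ points of $\L$.

The bounds $A_r$ increase with $r$ and the bounds $B_r$ decrease. We denote their limits by $A_\infty$ and $B_\infty$, so that $\kappa(\L)=B_\infty/A_\infty\geq1$.

\begin{lemma}\label{lem:weak}
If $f_R\to0$ weakly as $R\to\infty$, then
\[
\limsup_{R\to\infty}\sum_{\l\in\L}|\varphi_\l(f_R)|^2\leq\frac{1}{A_\infty}\limsup_{R\to\infty}\|f_R\|^2.
\]
\end{lemma}

\begin{proof}
Fix $r$. There are finitely many $\l$ with $|\l|<r$, and for each of them $\varphi_\l(f_R)\to0$. Applying (\ref{riesz}) to the rest of the expansion gives the claim with $A_r$ in place of $A_\infty$. Now let $r\to\infty$.
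\end{proof}

\subsection{The generating function}

We say that \textit{integration is bounded} in $P^2(\mu)$ if there exist $w_0\in\C$ and $C>0$ so that
\begin{equation}\label{poincare}
\|p\|\leq C\|p'\|\qquad\text{for every polynomial }p\text{ with }p(w_0)=0.
\end{equation}
In Section \ref{classical} we check this condition for the classical spaces. For the rest of the present section we assume that it holds and that $E(\L)$ is a Riesz basis in $P^2(\mu)$.

\begin{lemma}\label{lem:S}
There exists an entire function $S$ of exponential type, with simple zeroes at the points of $\L$ and no other zeroes, so that
\begin{equation}\label{cauchy}
\varphi_\l(e_z)=\frac{b_\l S(z)}{z-\l},\qquad\text{where}\quad b_\l:=\frac{\sqrt{K(\l)}}{S'(\l)}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{poincare}), the map $p\mapsto\int_{w_0}^wp$ extends to a bounded operator $J$ on $P^2(\mu)$. For $\zeta\in\C$ the operator $T_\zeta f:=e_\zeta J(e_{-\zeta}f)$ is bounded as well, and
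\[
T_\zeta e_z=\frac{e_z-e^{(z-\zeta)w_0}e_\zeta}{z-\zeta},\qquad z\neq\zeta.
\]
Fix $\l_0\in\L$ and put $S(z):=(z-\l_0)\varphi_{\l_0}(e_z)$. This entire function vanishes on $\L$, it satisfies $S'(\l_0)\neq0$, and by (\ref{K}) it is of exponential type.

For each zero $\zeta$ of $S$ there is a bounded functional $\psi_\zeta$ with
\[
\psi_\zeta(e_z)=\frac{S(z)}{z-\zeta}.
\]
For $\zeta=\l_0$ take $\varphi_{\l_0}$. For any other zero we have $\varphi_{\l_0}(e_\zeta)=0$, and we take $\psi_\zeta=\varphi_{\l_0}+(\zeta-\l_0)\,\varphi_{\l_0}\circ T_\zeta$. If $\zeta$ were outside $\L$, or were a multiple zero, then the nonzero functional $\psi_\zeta$ would annihilate the complete system $E(\L)$. So the zeroes of $S$ are as stated. Finally, $b_\l\psi_\l$ and $\varphi_\l$ agree on $E(\L)$, and hence they are equal.
\end{proof}

\subsection{The distribution of the frequencies}

The next lemma says that $S$ has completely regular growth with indicator $h_0$. We give a direct proof of the form which we use.

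\begin{lemma}\label{lem:density}
Assume that $Q$ has nonempty interior. Let $0<a<b$ and let $I$ be a closed arc whose endpoints are not atoms of $m$. Then
\[
\lim_{R\to\infty}\frac1R\,\#\{\l\in\L:\ aR<|\l|<bR,\ \arg\l\in I\}=\frac{(b-a)\,m(I)}{2\pi}.
\]
\end{lemma}

\begin{proof}
For $z\notin\L$ put $\sigma(z):=\sum_\l|b_\l|^2/|z-\l|^2$. By (\ref{riesz}) and (\ref{cauchy}),
\begin{equation}\label{sandwich}
A(\L)|S(z)|^2\sigma(z)\leq K(z)\leq B(\L)|S(z)|^2\sigma(z).
\end{equation}
In particular $\sigma$ is finite outside $\L$, and so $\sum|b_\l|^2/(1+|\l|)^2<\infty$. Using $1+|\l|\leq(1+|z|)(1+|z-\l|)$ for the upper estimate, and a single term for the lower one, we get
\[
\frac{c}{(1+|z|)^2}\leq\sigma(z)\leq C(1+|z|)^2\Big(1+\frac{1}{\dist(z,\L)}\Big)^2,
\]
with constants independent of $z$. It follows from (\ref{crude}) that the integral of $\log^+(1/\dist(z,\L))$ over $\{|z|<R\}$ is $O(R^2)$. So the integral of $|\log\sigma|$ over this disc is $O(R^2\log R)$. By (\ref{K}) we have $\frac12\log K(z)=h(z)+o(|z|)$. Therefore (\ref{sandwich}) yields
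\[
\int_{|z|<R}\big|\log|S(z)|-h(z)\big|\,dA(z)=o(R^3),
\]
where $dA$ is the area measure.

Since $h$ is homogeneous, this means that $R^{-1}\log|S(Rz)|\to h(z)$ in $L^1_{\rm loc}$. Take Laplacians. The positive measures $R^{-1}\sum_\l\delta_{\l/R}$ converge to $\Delta h/2\pi$ as distributions, and hence vaguely. By (\ref{laplacian}) the boundary of $\{a<|z|<b,\ \arg z\in I\}$ is a null set for the limit, and the lemma follows.
\end{proof}

\section{A Muckenhoupt condition and the Riesz basis bounds}

In this section we prove our main estimate.

\begin{theorem}\label{thm:main}
Let $\mu$ be a compactly supported finite measure such that integration is bounded in $P^2(\mu)$. Assume that $E(\L)$ is a Riesz basis in $P^2(\mu)$. Then the convex hull $Q$ of $\supp\mu$ has finitely many extreme points, and their number $n$ satisfies
\[
\frac{B(\L)}{A(\L)}\geq\kappa(\L)\geq\frac{n^2}{640\,\pi^2e^2}.
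\]
\end{theorem}

If $Q$ has empty interior then $n\leq2$ and there is nothing to prove. We therefore assume that $Q$ has nonempty interior, and fix an integer $N\geq3$ such that $\supp m$ contains at least $N$ points. It is enough to prove the estimate with $N$ in place of $n$.

\subsection{An auxiliary system}

Around $N$ points of $\supp m$ choose pairwise disjoint closed arcs $I_1,\dots,I_N$, each of length less than $\pi$, whose endpoints are not atoms of $m$. Then
\[
\ell_j:=m(I_j)>0.
\]
Let $\Gamma_j:=\Gamma(I_j)$ be the boundary arc defined in (\ref{arc}), and let $w_j$ be its midpoint.

No point belongs to three of the arcs $\Gamma_j$. To see this, fix $w\in\partial Q$. The angles $\theta$ with $\re(e^{i\theta}w)=h(e^{i\theta})$ form a closed arc, and $m$ vanishes in its interior. If $w\in\Gamma_j$ then $I_j$ meets this arc. Since $m(I_j)>0$, it must contain one of the two endpoints, and this can happen for at most two values of $j$.

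By compactness we may now choose open neighborhoods $W_j$ of $\Gamma_j$ so that no point belongs to three of them, and
\begin{equation}\label{diam}
|w-w_j|\leq\ell_j,\qquad w\in W_j.
\end{equation}
All these objects stay fixed, while the radius $R$ below tends to infinity.

Let $\L^j$ be the set of nonzero $\l\in\L$ with $\arg\l\in I_j$, and let $\L'=\bigcup_j\L^j$. For $\l\in\L^j$ consider the function $\delta\mapsto S(\l+\delta)e^{-\delta w_j}$. Its derivative at the origin is $S'(\l)$, because $S(\l)=0$. By Cauchy's inequality there exists $\delta_\l$ with
\begin{equation}\label{choice}
|\delta_\l|=\frac1{\ell_j}\qquad\text{and}\qquad\big|S(\l+\delta_\l)e^{-\delta_\l w_j}\big|\geq\frac{|S'(\l)|}{\ell_j}.
\end{equation}
Put $\l^*:=\l+\delta_\l$ and define
\[
x_\l(w):=e^{\delta_\l(w-w_j)}\,\e_\l(w),\qquad s_\l:=\frac{S(\l^*)e^{-\delta_\l w_j}}{\sqrt{K(\l)}}.
\]
The function $x_\l$ is a constant multiple of $e_{\l^*}$. So (\ref{cauchy}) gives
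\begin{equation}\label{matrix}
\varphi_\xi(x_\l)=\frac{s_\l b_\xi}{\l^*-\xi},\qquad\l\in\L',\ \xi\in\L,
\end{equation}
and (\ref{choice}) becomes
\begin{equation}\label{local}
|s_\l b_\l|\geq\frac1{\ell_j},\qquad\l\in\L^j.
\end{equation}

The shifts $\delta_\l$ are large when the arcs are short. Nevertheless, the matrix (\ref{matrix}) obeys a bound which depends neither on $N$ nor on the lengths $\ell_j$.

\begin{lemma}\label{lem:bessel}
For each large $R$ let $(a_\l)$ be a sequence of unit $\ell^2$ norm, supported on $\{\l\in\L':\ R<|\l|<4R\}$, and let $f_R=\sum a_\l x_\l$. Then
\[
\limsup_{R\to\infty}\sum_{\xi\in\L}|\varphi_\xi(f_R)|^2\leq2e^2\kappa(\L).
\]
\end{lemma}

\begin{proof}
Write $f_R=\sum_jf_j$, where $f_j$ collects the terms with $\l\in\L^j$, and put $\alpha_j^2=\sum_{\l\in\L^j}|a_\l|^2$. Expanding the exponential factor of $x_\l$ we get
\begin{equation}\label{series}
f_j=\sum_{k=0}^\infty\frac{(w-w_j)^k}{k!}\,g_{j,k},\qquad g_{j,k}:=\sum_{\l\in\L^j}a_\l\delta_\l^k\,\e_\l.
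\end{equation}
Here $\|g_{j,k}\|\leq\sqrt{B_R}\,\ell_j^{-k}\alpha_j$. In view of (\ref{diam}),
\[
\|\1_{W_j}f_j\|_{L^2(\mu)}\leq e\sqrt{B_R}\,\alpha_j.
\]
Since each point lies in at most two of the sets $W_j$,
\[
\Big\|\sum_j\1_{W_j}f_j\Big\|_{L^2(\mu)}^2\leq2\sum_j\|\1_{W_j}f_j\|_{L^2(\mu)}^2\leq2e^2B_R.
\]

Next, apply (\ref{decay}) with $X=Q\setminus W_j$ and $I=I_j$. The factor $e^{\delta_\l(w-w_j)}$ is bounded on $Q$ independently of $R$, so each $x_\l$ which appears in $f_j$ is $O(e^{-\eta R})$ on $X$. By (\ref{crude}) there are $O(R^2)$ such terms, and therefore $f_j\to0$ uniformly on $X$. We conclude that
\[
\limsup_{R\to\infty}\|f_R\|^2\leq2e^2B_\infty.
\]

Finally, for fixed $j$ and $k$ the functions $g_{j,k}$ are bounded in norm and involve only basis elements with $|\l|>R$. Hence they tend weakly to zero, and so do their products with $(w-w_j)^k$. The series in (\ref{series}) converges in norm, uniformly in $R$. It follows that $f_R\to0$ weakly, and Lemma \ref{lem:weak} completes the proof.
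\end{proof}

\subsection{The Muckenhoupt condition}

Consider the two sets
\[
\L_1:=\{\l\in\L':\ R<|\l|<2R\},\qquad\L_2:=\{\l\in\L':\ 3R<|\l|<4R\},
\]
and the sums
\[
u_i:=\sum_{\l\in\L_i}|s_\l|^2,\qquad v_i:=\sum_{\l\in\L_i}|b_\l|^2,\qquad i=1,2.
\]
For large $R$ they are positive, by Lemma \ref{lem:density} and (\ref{local}). The terms of $u_i$ are normalized values of $|S|^2$, and those of $v_i$ are normalized values of $|S'|^{-2}$. The following estimates are thus a counterpart of the $A_2$ condition in Pavlov's theorem.

\begin{proposition}\label{prop:A2}
We have
\[
\limsup_{R\to\infty}\frac{u_1v_2}{R^2}\leq128\,e^2\kappa(\L),\qquad\limsup_{R\to\infty}\frac{u_2v_1}{R^2}\leq200\,e^2\kappa(\L).
\]
\end{proposition}

\begin{proof}
We use the inequality $\re\frac{1}{1-\zeta}\geq\frac12$, valid for $|\zeta|<1$. The shifts $\delta_\l$ are bounded. So for large $R$ we have $|\l^*|<3R$ on $\L_1$, and $2R<|\l^*|<5R$ on $\L_2$.

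First let $f_R=u_1^{-1/2}\sum_{\l\in\L_1}\overline{s_\l}\,x_\l$. For $\xi\in\L_2$, the identity (\ref{matrix}) gives
\[
|\varphi_\xi(f_R)|=\frac{|b_\xi|}{|\xi|\sqrt{u_1}}\,\Big|\sum_{\l\in\L_1}\frac{|s_\l|^2}{1-\l^*/\xi}\Big|\geq\frac{|b_\xi|\sqrt{u_1}}{8R}.
\]
Square, sum over $\xi\in\L_2$, and apply Lemma \ref{lem:bessel}. This proves the first estimate.

Now let $f_R=u_2^{-1/2}\sum_{\l\in\L_2}\overline{s_\l}\,(\l^*/|\l^*|)\,x_\l$. For $\xi\in\L_1$,
\[
|\varphi_\xi(f_R)|=\frac{|b_\xi|}{\sqrt{u_2}}\,\Big|\sum_{\l\in\L_2}\frac{|s_\l|^2}{|\l^*|\,(1-\xi/\l^*)}\Big|\geq\frac{|b_\xi|\sqrt{u_2}}{10R},
\]
and the second estimate follows in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:density}, each of the sets $\L_1,\L_2$ contains $(1+o(1))\ell_jR/2\pi$ points of $\L^j$. The Cauchy--Schwarz inequality and (\ref{local}) give, for $i=1,2$,
\[
\sqrt{u_iv_i}\geq\sum_{\l\in\L_i}|s_\l b_\l|\geq\sum_{j=1}^N\frac1{\ell_j}\cdot(1+o(1))\frac{\ell_jR}{2\pi}=(1+o(1))\frac{NR}{2\pi}.
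\]
On the other hand, $(u_1v_1)(u_2v_2)=(u_1v_2)(u_2v_1)$. So Proposition \ref{prop:A2} implies that
\[
\Big(\frac{N}{2\pi}\Big)^4\leq128\cdot200\,e^4\kappa(\L)^2=\big(160\,e^2\kappa(\L)\big)^2.
\]
Thus $N^2\leq640\pi^2e^2\kappa(\L)$. As $\kappa(\L)$ is finite, $\supp m$ is finite and $Q$ is a polygon. Taking for $N$ the number of its sides completes the proof. \qed

\section{Riesz basis bounds in some classical spaces}\label{classical}

We now apply Theorem \ref{thm:main} to spaces of analytic functions, and then show that it is sharp.

\subsection{Smirnov and Bergman spaces}

Let $\omega$ be a positive nondecreasing function on $(0,\infty)$. Denote by $A^2_\omega(G)$ the space of analytic functions on $G$ which are square integrable with the weight $\omega(\dist(w,\partial G))$. For $\omega=1$ this is the Bergman space.

\begin{theorem}\label{thm:domains}
Let $G$ be a bounded simply connected domain. Let $H$ be either $A^2_\omega(G)$ or, if $\partial G$ is a rectifiable Jordan curve, $E^2(G)$. If $E(\L)$ is a Riesz basis in $H$ then $G$ is a convex polygon, and the number $n$ of its sides satisfies $n^2\leq640\pi^2e^2\kappa(\L)$.

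Consequently, each of the spaces $E^2(G)$ and $A^2(G)$ has an unconditional basis of exponentials if and only if $G$ is a convex polygon.
\end{theorem}

\begin{proof}
The norm of $H$ is that of $L^2(\mu)$, where $\mu$ is the weighted area on $G$ or the arc length on $\partial G$. Since the exponentials are complete in $H$, we have $H=P^2(\mu)$. The set $Q$ is the convex hull of $\overline G$.

We first show that $G$ is the interior of $Q$. By (\ref{decay}) and (\ref{crude}), the expansion of any $f\in H$ in the basis converges uniformly on compact subsets of the interior of $Q$. Point evaluations in $G$ are continuous on $H$, so the sum is an analytic continuation of $f$. Suppose that an interior point $\zeta$ of $Q$ is not in $G$. A branch of $\sqrt{w-\zeta}$ is then bounded and analytic in $G$, and so belongs to $H$. Its continuation would be an analytic square root of $w-\zeta$ in a neighborhood of $\zeta$, which is impossible. Hence $G$ is convex.

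Next we verify (\ref{poincare}). For the Smirnov space take $w_0\in\partial G$. If $p(w_0)=0$ then integration along the boundary gives $|p|\leq|\partial G|^{1/2}\|p'\|$ on $\partial G$, and (\ref{poincare}) follows.

For the weighted Bergman space let $w_0$ be a point where $d(w):=\dist(w,\partial G)$ is maximal, and translate so that $w_0=0$. Since $d$ is concave, $d(tw)\geq d(w)$ for $0\leq t\leq1$. So for a polynomial $q$ and $1/2\leq t\leq1$,
\[
\int_G|q(tw)|^2\omega(d(w))\,dA\leq\int_G|q(tw)|^2\omega(d(tw))\,dA\leq4\|q\|^2.
\]
For $0\leq t\leq1/2$ the points $tw$ lie in a fixed compact subset of $G$, where $|q|\leq C\|q\|$ by the mean value property. Thus $\|q(t\,\cdot)\|\leq C\|q\|$ for all $t\in[0,1]$. If $p(0)=0$ then $p(w)=w\int_0^1p'(tw)\,dt$, and Minkowski's inequality gives (\ref{poincare}).

The first statement now follows from Theorem \ref{thm:main}. For the second it remains to recall that, for every convex polygon, Riesz bases of normalized exponentials exist in $E^2(G)$ by \cite{LL} and in $A^2(G)$ by \cite{Is}. The former fact is also proved in Theorem \ref{thm:sharp} below.
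\end{proof}

\subsection{Polygons}

In the remainder of the paper $C$ denotes absolute constants. We use the following consequence of Carleson's embedding theorem, see \cite{Gar}.

\begin{lemma}\label{lem:carleson}
Let $\delta>0$ and let $(\zeta_k)$ satisfy $|\zeta_k-\zeta_{k'}|\geq\delta|k-k'|$ for all $k,k'$. Assume either that $T\leq\infty$ and $\re\zeta_k\geq\delta$ for all $k$, or that $T\leq\pi/\delta$ and $\re\zeta_k\geq-\delta$ for all $k$. Then
\[
\sum_k\Big|\int_0^Tg(t)e^{-\zeta_kt}dt\Big|^2\leq\frac C\delta\int_0^T|g|^2,\qquad\int_0^T\Big|\sum_k a_ke^{-\zeta_kt}\Big|^2dt\leq\frac C\delta\sum_k|a_k|^2.
\]
\end{lemma}

\begin{proof}
Consider the first case. A square of side $r$ resting on the imaginary axis contains none of the points if $r<\delta$, and at most $1+\sqrt2\,r/\delta$ of them otherwise. So the measure which gives mass $\delta$ to each $\zeta_k$ is a Carleson measure in the right half-plane, with an absolute constant. Applying the embedding theorem to the Laplace transform of $g$ gives the first inequality. The second case reduces to the first if we replace $\zeta_k$ by $\zeta_k+2\delta$ and $g(t)$ by $e^{2\delta t}g(t)$. The second inequality is dual to the first.
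\end{proof}

\begin{theorem}\label{thm:sharp}
Let $G$ be a convex polygon with $n$ sides. Then $E^2(G)$ has a Riesz basis $E(\L)$ with
\[
A_\infty\geq\frac{1}{Cn^2}\qquad\text{and}\qquad B_\infty\leq C.
\]
Together with Theorem \ref{thm:domains}, this proves (\ref{intro sharp}).
\end{theorem}

\begin{proof}
Polynomials are dense in $E^2(G)$, so we are in the setting of Section \ref{first} with $\mu$ equal to arc length. Let $w_1,\dots,w_n$ be the vertices in counterclockwise order, with indices taken modulo $n$. Put
\[
\Gamma_j=[w_j,w_{j+1}],\qquad d_j=w_{j+1}-w_j,\qquad\ell_j=|d_j|.
\]
For $z$ on the ray $L_j=\{it/d_j:\ t>0\}$, the maximum of $\re(zw)$ over $\overline G$ is attained exactly on $\Gamma_j$.

\smallskip
\textit{The frequencies.} Let
\[
S(z)=\sum_{\nu=1}^nc_\nu e^{zw_\nu},\qquad|c_\nu|=1,
\]
and let $\L$ be the zero set of $S$. We take $c_2=\dots=c_n=1$ and choose $-c_1$ outside the countable set of critical values of $\sum_{\nu\geq2}e^{z(w_\nu-w_1)}$. Then all the zeroes are simple.

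Far from the rays $L_j$, one term of $S$ is more than twice the sum of the moduli of the others. As $z\to\infty$ at a bounded distance from $L_j$,
\[
S(z)=e^{zw_j}\big(c_j+c_{j+1}e^{zd_j}+o(1)\big).
\]
By Rouch\'e's theorem, apart from a finite set $\L$ consists of $n$ sequences
\[
\l_{j,k}=\frac{i(2\pi k+\beta_j)+o(1)}{d_j},\qquad k\to+\infty,
\]
with real constants $\beta_j$. Moreover, $|S|e^{-h}$ is bounded from below outside the discs of any fixed small radius around the zeroes. For $\l=\l_{j,k}$ and $k\to\infty$ we have
\begin{equation}\label{asymp}
|S'(\l)|=(1+o(1))\ell_je^{h(\l)},\qquad K(\l)=(1+o(1))\ell_je^{2h(\l)}.
\end{equation}
The first relation follows from $S'(\l)=\sum c_\nu(w_\nu-w_j)e^{\l w_\nu}$. The second holds because $|e_\l|e^{-h(\l)}$ is at most $1$ on $\partial G$ and tends to $1$ on $\Gamma_j$ and to $0$ elsewhere.

Below we consider only $k\geq k_0$, where $k_0$ is large and depends on the polygon. Then for any $\tau$ with $|\tau|=1$ the points $\tau\l_{j,k}$ satisfy the separation condition of Lemma \ref{lem:carleson} with $\delta=\pi/\ell_j$.

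\smallskip
\textit{The upper bound.} Let $f_j=\sum_{k\geq k_0}a_k\e_{\l_{j,k}}$ be a finite sum. Suppose that $\Gamma_p$ is $\Gamma_j$ or one of its two neighbors. Parametrize it as $w=v+t\tau$, $0\leq t\leq\ell_p$, where $v$ is a common vertex of $\Gamma_p$ and $\Gamma_j$. By (\ref{asymp}), on $\Gamma_p$ we have
\[
\e_{\l_{j,k}}=\gamma_ke^{-\zeta_kt},\qquad\zeta_k=-\tau\l_{j,k},\qquad|\gamma_k|^2\leq2/\ell_j.
\]
Here $\re\zeta_k\to+\infty$ if $p\neq j$, and $\re\zeta_k\to0$ if $p=j$. In both cases Lemma \ref{lem:carleson} gives
\[
\|f_j\|_{L^2(\Gamma_p)}^2\leq C\sum|a_k|^2.
\]
On the remaining sides $\e_{\l_{j,k}}$ decays exponentially in $k$, by (\ref{decay}). There the same estimate holds with a constant which tends to $0$ as $k_0\to\infty$. So, up to a negligible error, each side receives contributions from only three of the functions $f_j$. Hence $B_\infty\leq C$.

\smallskip
\textit{The lower bound.} For $\l\in\L$ consider the functional, introduced by Leont'ev \cite{Leo},
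\[
\psi_\l(f):=\sum_{\nu=1}^nc_\nu\int_{w_*}^{w_\nu}f(w)e^{\l(w_\nu-w)}dw.
\]
For entire $f$ it depends neither on the paths nor, since $S(\l)=0$, on the base point $w_*$. Taking the paths in $\partial G$ shows that it is bounded on $E^2(G)$. A direct computation gives $\psi_\l(e_z)=S(z)/(z-\l)$. So the functionals $\varphi_\l:=b_\l\psi_\l$, with $b_\l=\sqrt{K(\l)}/S'(\l)$, are biorthogonal to $E(\L)$.

Fix $j$, let $\l=\l_{j,k}$, and take $w_*=w_j$. The linear function $\re(iw/d_j)$ is maximal on $\Gamma_j$. Join $w_j$ to each vertex by a path in $\partial G$ along which this function strictly decreases, except that the path may begin with the side $\Gamma_j$. Suppose that the side $\Gamma_p$ is used by some of these paths. They all traverse it in the same direction, and we denote its terminal vertex by $v_p$. The contribution of $\Gamma_p$ to $\psi_\l(f)$ is
\[
\Big(\sum_\nu c_\nu e^{\l(w_\nu-v_p)}\Big)\int_{\Gamma_p}f(w)e^{\l(v_p-w)}dw,
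\]
where the sum runs over the vertices reached through $\Gamma_p$. One of them is $v_p$, and the terms of the others tend to $0$ as $k\to\infty$. So for $k\geq k_0$ the sum has modulus at most $2$.

Write $w=v_p+t\tau$ on $\Gamma_p$ and $\zeta_k=\tau\l_{j,k}$. Again $\re\zeta_k\to+\infty$ if $p\neq j$, and $\re\zeta_k\to0$ if $p=j$. By Lemma \ref{lem:carleson},
\[
\sum_{k\geq k_0}\Big|\int_{\Gamma_p}f(w)e^{\l_{j,k}(v_p-w)}dw\Big|^2\leq C\ell_j\|f\|_{L^2(\Gamma_p)}^2.
\]
By (\ref{asymp}) we have $|b_{\l_{j,k}}|^2\leq2/\ell_j$. The Cauchy--Schwarz inequality over the sides now gives
\[
\sum_{k\geq k_0}|\varphi_{\l_{j,k}}(f)|^2\leq Cn\sum_p\|f\|_{L^2(\Gamma_p)}^2=Cn\|f\|^2.
\]
Summing over $j$ we obtain the bound $Cn^2\|f\|^2$. Applied to linear combinations of the $\e_{\l_{j,k}}$ with $k\geq k_0$, this shows that $A_\infty\geq1/(Cn^2)$. Only finitely many bounded functionals and finitely many vectors were left out. Therefore (\ref{riesz}) holds for the whole system, with some positive constants.

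\smallskip
\textit{Completeness.} Let $\varphi$ be a bounded functional which annihilates $E(\L)$, and put $F(z)=\varphi(e_z)$. Then $F/S$ is entire and $|F|\leq\|\varphi\|\sqrt K$. By (\ref{K}), $F/S$ is bounded outside small discs around the zeroes, and hence everywhere by the maximum principle. So it is constant. Along a ray which is different from all the $L_j$ we have $Ke^{-2h}\to0$, so the constant is zero. Thus $F\equiv0$, and $\varphi$ annihilates all polynomials. It follows that $\varphi=0$.
\end{proof}

\begin{remark}
The lower estimate (\ref{intro lower}) holds for the full ratio $B(\L)/A(\L)$ as well as for its asymptotic version. The matching upper estimate is proved here only for the asymptotic version, and only in the Smirnov space. We do not know whether the low frequencies can always be chosen so that $B(\L)/A(\L)\leq Cn^2$ with a constant independent of the shape of the polygon.
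\end{remark}

\end{document}
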